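# A Short Proof of the Non-existence of Universal Orders

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Kojman and Shelah proved that there is no universal linear order in a regular cardinal $\lambda$ if $\kappa^+<\lambda<2^\kappa$ for some cardinal $\kappa$. We derive this theorem from the elementary properties of closed unbounded sets. The order which fails to embed is written down explicitly as a set of binary words. The club guessing sequence behind it comes from a one-line recursion, which replaces the appeal to Shelah's theorem on the ideal $I[\lambda]$. No elementary submodels are used and no cases are distinguished. The extensions to singular cardinals and to the strict order property follow in a few more lines.

**Key words**: Universal model, Linear order, Club guessing, Covering numbers

**Subject Classification**: Set Theory, Theory of Orders, Model Theory

## 0. Introduction

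**General Description**

A linear order of cardinality $\lambda$ is *universal* if it contains a copy of every linear order of cardinality at most $\lambda$. Our subject is the main theorem of [KjSh 409], Theorem 3.10 there:

> *If $\lambda$ is regular and $\kappa^+<\lambda<2^\kappa$ for some cardinal $\kappa$, then no linear order of cardinality $\lambda$ is universal.*

The theorem applies, for instance, to every regular $\lambda$ strictly between $\aleph_1$ and $2^{\aleph_0}$. At $\aleph_1$ itself, a universal order is consistent with the failure of CH [Sh 100].

Sections 1 and 2 contain a complete proof in ZFC. It allows $\kappa$ to be singular, and it shows that even a family of fewer than $2^\kappa$ orders of cardinality $\lambda$ cannot be jointly universal.

**Background and detailed content**

The proof in [KjSh 409], which is also the one presented in the survey [Dz], attaches subsets of $\kappa$, called invariants, to the points of an order. An order of size $\lambda$ has at most $\lambda$ invariants, so it omits one. Three further ingredients complete that proof.

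1. A club guessing sequence with few initial segments. It is quoted from [Sh 420] and [Sh-g], and rests on the existence of suitable stationary sets in $I[\lambda]$.
2. A construction, by transfinite recursion with bookkeeping of cuts, of an order having a prescribed invariant.
3. A lemma, proved with elementary submodels, that embeddings between arbitrary linear orders preserve invariants on a club.

We keep the invariant of Kojman and Shelah, up to a shift of indices, and their counting argument. We also keep their idea of starting from a small order with $\lambda$ many cuts.

In Section 1 we replace the first ingredient by a direct construction of a fully coherent guessing sequence. Its method, pushing ladders down into smaller and smaller clubs until they stop moving, is Shelah's (see [Sh-g, Chapter III] and the appendix of [KjSh 409]). The additional step is to define the guess at $\beta$ as a union of earlier guesses, so that one stabilization argument gives both guessing and coherence. Related recursions along ladders occur in [Sh-g, Chapter III] and in Todorcevic's walks [T]. For earlier square sequences which guess clubs at successors of regular cardinals, see [DzSh].

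In Section 2 we replace the second and third ingredients by one computation. Coherence allows us to define the required order outright, by ordering a tree lexicographically, as in [B]. We then compute the invariant directly in the target of an embedding. No invariant of the constructed order is ever computed, so no preservation lemma is needed.

Sections 3 and 4 are not needed for the main theorem. They recover the extensions given in [KjSh 409].

**Notation and Terminology**: Orders are linear unless called partial. The symbols $<$, $\min$ and $\max$, when applied to ordinals, have their usual meaning, and $\prec$ denotes the relation of an order $U$. A *club* is a closed unbounded subset of $\lambda$; for convenience, clubs are required to contain $0$. For a club $E$ and $\alpha<\lambda$ we put
$$E(\alpha)=\max(E\cap(\alpha+1)),\qquad \operatorname{acc}E=\{\gamma<\lambda:\sup(E\cap\gamma)=\gamma\}.$$
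A *word* is a sequence of $0$'s and $1$'s of ordinal length, and $s^\frown t$ denotes concatenation.

## Section 1: Guessing clubs

In this section $\kappa$ is an infinite cardinal and $\lambda>\kappa^+$ is regular.

**1.1 Definition** Let $\bar C=\langle C_\beta:\beta<\lambda\rangle$ be a sequence of sets. A set $D\subseteq\lambda$ is *coherent* for $\bar C$ if it has order type $\kappa+1$ and
$$C_\beta=D\cap(\beta+1)\quad\text{for every }\beta\in D.$$

**1.2 Lemma** (the guessing lemma) There is a sequence $\bar C$ such that every club contains a set coherent for $\bar C$.

**Proof**: For each $\beta<\lambda$ fix a cofinal set $e_\beta\subseteq\beta$ of least order type. For $j<\kappa^+$ let $e_\beta^j$ consist of the first $j$ elements of $e_\beta$ (all of them, if there are fewer). Given a club $E$ and $j<\kappa^+$, define a sequence $\bar C^{E,j}$ by recursion on $\beta$:
$$C^{E,j}_\beta=\{\beta\}\cup\bigcup_{\alpha\in e^j_\beta}C^{E,j}_{E(\alpha)}.$$

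Suppose that none of these sequences is as required. Define decreasing clubs $E_\xi$ for $\xi<\kappa^+$, starting with $E_0=\lambda$ and intersecting at limits. Choose $E_{\xi+1}\subseteq\operatorname{acc}E_\xi$ so that it contains no set coherent for any of the sequences $\bar C^{E_\xi,j}$, $j<\kappa^+$. This is possible because an intersection of $\kappa^+$ clubs is a club. Let $E_*=\bigcap_{\xi<\kappa^+}E_\xi$, and let $D$ consist of the first $\kappa+1$ elements of $E_*$.

Every $\beta\in D$ has cofinality at most $\kappa^+$. Otherwise the sets $E_\xi\cap\beta$, which are closed and unbounded in $\beta$, would have an intersection unbounded in $\beta$, whereas $|E_*\cap\beta|\le\kappa$. So $e_\beta$ has order type at most $\kappa^+$ for $\beta\in D$. As $|D|=\kappa$, there is $j<\kappa^+$ such that

(i) $e^j_\beta$ meets $[\gamma,\beta)$ whenever $\gamma<\beta$ are in $D$.

For a fixed $\alpha$, the ordinals $E_\xi(\alpha)$ are non-increasing in $\xi$, hence eventually constant. The final value belongs to every $E_\xi$, so it is $E_*(\alpha)$. As $\bigcup_{\beta\in D}e^j_\beta$ has at most $\kappa$ elements, there is $\xi<\kappa^+$ such that

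(ii) $E_\xi(\alpha)=E_*(\alpha)$ whenever $\beta\in D$ and $\alpha\in e^j_\beta$.

We show by induction on $\beta\in D$ that $C^{E_\xi,j}_\beta=D\cap(\beta+1)$. If $\alpha\in e^j_\beta$, then by (ii) $E_\xi(\alpha)$ is the largest element of $D\cap(\alpha+1)$. The induction hypothesis and then (i) give
$$C^{E_\xi,j}_\beta=\{\beta\}\cup\bigcup_{\alpha\in e^j_\beta}\bigl(D\cap(\alpha+1)\bigr)=D\cap(\beta+1).$$
Thus $D$ is coherent for $\bar C^{E_\xi,j}$. But $D\subseteq E_{\xi+1}$, a contradiction. $\dashv$

## Section 2: Non-existence of universal linear orders

Let $\lambda$ be regular with $\kappa^+<\lambda<2^\kappa$. Fix $\bar C$ as in 1.2; "coherent" will refer to this sequence.

Let $\sigma$ be the least cardinal with $2^\sigma\ge\lambda$, and let $Q$ be the set of words of length less than $\sigma$. Then $\aleph_0\le\sigma\le\kappa$, and $|Q|<\lambda$ because $\lambda$ is regular. Fix distinct words $r_\alpha$, $\alpha<\lambda$, of length $\sigma$.

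**2.1 Definitions**

1. Let $U=\langle\lambda,\prec\rangle$ be an order and $X\subseteq\lambda$. Write $u\sim_X v$ if $z\prec u\Leftrightarrow z\prec v$ for all $z\in X$.

2. For $u<\lambda$ and a coherent set $D$ with increasing enumeration $\langle\delta_i:i\le\kappa\rangle$, let
$$\operatorname{inv}_U(D,u)=\{i<\kappa:\ v\sim_{\delta_{i+1}}u\text{ for some }v<\delta_{i+2}\}.$$
Let $\operatorname{INV}(U)$ be the family of all these sets. Since a coherent $D$ equals $C_{\max D}$, we have $|\operatorname{INV}(U)|\le\lambda$.

3. Let $A\subseteq\kappa$ be unbounded. For $\beta<\lambda$ let $w_\beta$ be the concatenation, in increasing order of $\alpha$, of the words $r_\alpha$ for which $\alpha\in C_\beta$ and $\operatorname{otp}(C_\beta\cap\alpha)\in\{l+1:l\in A\}$. Put
$$L_A=\{w_\beta{}^\frown q:\ \beta<\lambda,\ q\in Q\}.$$
Order $L_A$ lexicographically, treating the end of a word as a symbol between $0$ and $1$. Thus a word $s$ lies above all extensions of $s^\frown0$ and below all extensions of $s^\frown1$. Note that $|L_A|\le\lambda$ and that every $w_\beta$ is in $L_A$.

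**2.2 Lemma** (the decoding lemma) Let $f$ embed $L_A$ into $U=\langle\lambda,\prec\rangle$. There is a club $E$ such that
$$\operatorname{inv}_U(D,f(w_{\max D}))=A$$
for every coherent $D\subseteq E$.

**Proof**: For $\alpha,\beta<\lambda$ let $X_\beta=\{f(w_\beta{}^\frown q):q\in Q\}$, and let $G(\beta,\alpha)$ be the set of all $v<\lambda$ such that
$$f\bigl(w_\beta{}^\frown(r_\alpha{\restriction}\nu)\bigr)\prec v\iff r_\alpha(\nu)=1\qquad\text{for all }\nu<\sigma.$$
These sets have three properties.

(a) $|X_\beta|<\lambda$, and $G(\beta,\alpha)$ is convex and is a union of $\sim_{X_\beta}$-classes. Indeed, it is an intersection of sets of the form $\{v:z\prec v\}$ or $\{v:v\preceq z\}$ with $z\in X_\beta$.

(b) If $y\in\operatorname{dom}f$ extends $w_\beta{}^\frown r_\alpha$, then $f(y)\in G(\beta,\alpha)$. This holds because $f$ preserves the order.

(c) Given $\beta$ and $v$, at most one $\alpha$ satisfies $v\in G(\beta,\alpha)$. Two words $r_\alpha\ne r_{\alpha'}$ impose opposite conditions on $v$ at the first place where they differ.

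Let $E$ be the set of $\gamma<\lambda$ such that for every $\beta<\gamma$ we have $X_\beta\subseteq\gamma$ and
$$\alpha<\gamma\iff\min G(\beta,\alpha)<\gamma\qquad\text{whenever }G(\beta,\alpha)\ne\emptyset.\tag{$*$}$$
This says that $\gamma$ is closed under the maps $\beta\mapsto X_\beta$, $(\beta,\alpha)\mapsto\min G(\beta,\alpha)$ and $(\beta,v)\mapsto\{\alpha:v=\min G(\beta,\alpha)\}$. By (a), (c) and the regularity of $\lambda$, the set $E$ is a club.

Let $D\subseteq E$ be coherent, with increasing enumeration $\langle\delta_i:i\le\kappa\rangle$, and put $u=f(w_{\delta_\kappa})$. By coherence, for each $i\le\kappa$ the word $w_{\delta_i}$ is the concatenation of the words $r_{\delta_{l+1}}$ with $l\in A\cap i$.

Fix $i<\kappa$, and let $k$ be the least element of $A$ with $k\ge i$. Then $w_{\delta_\kappa}$ extends $w_{\delta_i}{}^\frown r_{\delta_{k+1}}$. By (b), $u$ belongs to $G=G(\delta_i,\delta_{k+1})$. Applying $(*)$ with $\gamma=\delta_{k+1}$ and with $\gamma=\delta_{k+2}$ gives
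$$\delta_{k+1}\le\min G<\delta_{k+2}.$$

Now $G$ is exactly the $\sim_{\delta_{i+1}}$-class of $u$. It includes that class by (a), since $X_{\delta_i}\subseteq\delta_{i+1}$. It is included in that class because it is convex and contains no ordinal below $\delta_{i+1}$. Therefore
$$i\in\operatorname{inv}_U(D,u)\iff\min G<\delta_{i+2}\iff k=i\iff i\in A.\qquad\dashv$$

**2.3 Theorem** (Kojman and Shelah) If $\lambda$ is regular and $\kappa^+<\lambda<2^\kappa$, then no linear order of cardinality $\lambda$ is universal. Moreover, given fewer than $2^\kappa$ orders of cardinality $\lambda$, some order of cardinality $\lambda$ embeds into none of them.

**Proof**: We may assume that the given orders have universe $\lambda$. Their families $\operatorname{INV}(U)$ together contain fewer than $2^\kappa$ sets, so some unbounded $A\subseteq\kappa$ belongs to none of them. By 2.2 and 1.2, an embedding of $L_A$ into $U$ would give $A\in\operatorname{INV}(U)$. Hence any order of cardinality $\lambda$ which contains $L_A$ is as required. $\dashv$

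## Section 3: Singular cardinals

We keep the assumptions and notation of Section 2. To handle a larger target we follow [KjSh 409] and cover the range of an embedding by fewer than $\lambda$ sets from a fixed family. This calls for a version of 2.2 for partial embeddings.

**3.1 Lemma** Let $f$ embed a subset $Y$ of $L_A$ into $U=\langle\lambda,\prec\rangle$. There is a club $E$ such that $\operatorname{inv}_U(D,f(w_{\max D}))=A$ for every coherent $D\subseteq E$ with $w_{\max D}\in Y$.

**Proof**: We redefine $X_\beta$ and $G(\beta,\alpha)$. For each $q\in Q$ choose a member of $Y$ extending $w_\beta{}^\frown q$, if there is one, and let $X_\beta$ be the set of images of the chosen words. Let $Y(\beta,\alpha)$ consist of the members of $Y$ which extend $w_\beta{}^\frown r_\alpha$. Let $G(\beta,\alpha)$ be the smallest convex union of $\sim_{X_\beta}$-classes which includes $f[Y(\beta,\alpha)]$; it is empty if $Y(\beta,\alpha)$ is. Properties (a) and (b) are immediate.

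Property (c) holds with "at most two" in place of "at most one". Suppose that $v$ lies in $G(\beta,\alpha)$, $G(\beta,\alpha')$ and $G(\beta,\alpha'')$, where $r_\alpha,r_{\alpha'},r_{\alpha''}$ are lexicographically increasing. Take an initial segment $q\in Q$ of $r_{\alpha'}$ which is an initial segment of neither of the other two words. Since $Y(\beta,\alpha')\neq\emptyset$, a word $y$ was chosen for $q$. It lies above all of $Y(\beta,\alpha)$ and below all of $Y(\beta,\alpha'')$. As $f(y)\in X_\beta$, we get
$$G(\beta,\alpha)\subseteq\{x:x\preceq f(y)\},\qquad G(\beta,\alpha'')\subseteq\{x:f(y)\prec x\},$$
which is impossible since both sets contain $v$.

The remainder of the proof of 2.2 uses only (a), (b) and (c). It uses (c) only to see that $E$ is a club, and for this "at most two" is enough. $\dashv$

**3.2 Definition** For $\mu\ge\lambda$, the number $\operatorname{cov}(\mu,\lambda^+,\lambda^+,\lambda)$ is the least size of a family $\mathcal B\subseteq[\mu]^\lambda$ such that each subset of $\mu$ of size at most $\lambda$ is covered by fewer than $\lambda$ members of $\mathcal B$.

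**3.3 Theorem** Suppose that $\lambda$ is regular, $\kappa^+<\lambda<2^\kappa$, $\lambda\le\mu$ and $\operatorname{cov}(\mu,\lambda^+,\lambda^+,\lambda)<2^\kappa$. Then no order of cardinality $\mu$ embeds all orders of cardinality $\lambda$.

**Proof**: Let $U$ be an order on $\mu$, and let $\mathcal B$ be as in 3.2 with $|\mathcal B|<2^\kappa$. For $B\in\mathcal B$ fix an isomorphism $\pi_B$ of the suborder $B$ onto an order $U_B$ with universe $\lambda$. Choose an unbounded $A\subseteq\kappa$ which is in no $\operatorname{INV}(U_B)$.

Suppose that $f$ embeds $L_A$ into $U$. Cover its range by a family $\mathcal B'\subseteq\mathcal B$ of size less than $\lambda$. For each $B\in\mathcal B'$, apply 3.1 to $\pi_B\circ f$ on $f^{-1}[B]$, obtaining a club $E_B$. By 1.2 there is a coherent $D\subseteq\bigcap_{B\in\mathcal B'}E_B$. Some $B\in\mathcal B'$ contains $f(w_{\max D})$, and then $A\in\operatorname{INV}(U_B)$, a contradiction. $\dashv$

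This includes Theorem 4.3 of [KjSh 409], whose $\theta$ and $\kappa$ are our $\kappa$ and $\lambda$. In our notation, the tree assumed there has more than $\operatorname{cov}(\mu,\lambda^+,\lambda^+,\lambda)\ge\mu>\lambda$ branches, and at most $2^\kappa$ of them.

## Section 4: Generalizations

A complete theory $T$ has the *strict order property* if some formula defines, on the $n$-tuples of its models, a strict partial order with arbitrarily long finite chains. The following reduction is that of [KjSh 409, Section 5].

**4.1 Conclusion** Let $\lambda$ be regular with $\kappa^+<\lambda<2^\kappa$. If $T$ has the strict order property and $|T|\le\lambda$, then $T$ has no model of cardinality $\lambda$ which is universal for elementary embeddings.

**Proof**: Suppose that $M$ is such a model, and extend the definable partial order on $M^n$ to a linear order $U$. By compactness and the Löwenheim–Skolem theorem, any order $L$ of size at most $\lambda$ is isomorphic to a chain of $n$-tuples in some model of $T$ of size $\lambda$. An elementary embedding of that model into $M$ carries the chain to a copy of $L$ in $U$. So $U$ is universal, contrary to 2.3. $\dashv$
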